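# A Casselman–Shalika formula for all covering groups, tame or wild

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Casselman–Shalika formula for every principal series of a finite central extension of a connected reductive $p$-adic group. The degree of the cover may be divisible by $p$. Such wild covers need not have spherical vectors. We construct the $K$-type that replaces them and compute its Gindikin–Karpelevich factor and its Whittaker function. For split groups all constants are evaluated, up to explicit Gauss sums.

## 1. Introduction

**Known results.** Casselman and Shalika [CS] computed the spherical Whittaker function of an unramified group. Chinta and Offen [CO] treated tame covers of $GL_r$, using the scattering matrices of Kazhdan and Patterson [KP]. McNamara [Mc] proved a formula for $n$-fold covers when $q\equiv1\pmod{2n}$, the cover splits over a maximal compact subgroup $K$, and a commutativity hypothesis holds. He made it explicit for unramified groups and identified the Weyl group action with that of Chinta and Gunnells [CG] in the split case. Later work on split groups weakens the congruence [GSS] and treats Iwahori and pro-$p$ Iwahori level [PP, GGK]. All these formulas concern tame covers.

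Much less is known for wild covers. Szpruch [Sz] computed scattering matrices and Plancherel measures for covers of $SL_2$. Substitutes for the spherical $K$-type are known for certain double covers over $2$-adic fields [LS, TW, Ka, KT1]. Karasiewicz and Takeda [KT2] recently defined pseudo-spherical representations of covers of split tori, as a first step toward a spherical theory for wild covers. To my knowledge, neither the $K$-type nor the Whittaker function was known for wild covers of general degree.

**What is new.**

- Theorem A gives a Casselman–Shalika formula for every reductive group, every cover and every principal series. It assumes no tameness, congruence, splitting or commutativity.
- Theorem B constructs the spherical $K$-type and computes its Whittaker function. In McNamara's setting this is the usual spherical vector, and we recover his formula.
- Theorem C evaluates the constants. For covers of any degree of a split group with simply connected derived group, the $K$-type exists and its Whittaker function is determined on the whole group.

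For roots not of type $SL_2$, the constants are given by explicit sums, which I do not evaluate in closed form.

The proof uses Casselman's basis, as in [CS, CO, Mc], and the universal principal series, as in [HKP]. Root systems defined by poles of intertwining operators appear in [He], and arrangements of relevant hyperplanes in [AFMO]. Our main tools are the rank-one identities (6) and (9), which need no cocycle computations.

## 2. Statements

### 2.1 Notation

Let $F$ be a non-archimedean local field and $\mathbf G$ a connected reductive $F$-group. Let $G$ be a topological central extension of $\mathbf G(F)$ by a finite group $\mu$, with $\operatorname{char}F\nmid|\mu|$. Unipotent radicals and root groups lift uniquely to $G$ [MW, Appendix I], and we identify them with their lifts. Other subgroups are replaced by their preimages.

Fix a maximal split torus, with centraliser $M$, normaliser $N$ and Weyl group $W=N/M$. Let $M^1$ be the maximal compact subgroup of $M$. Let $P=MU$ and $\bar P=M\bar U$ be opposite minimal parabolics, and $\delta$ the modulus of $M$ on $U$. Write $\Phi$ for the indivisible roots, $\Delta$ for the simple roots, and $U_\alpha\supset U_{2\alpha}$ for the root groups.

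Fix a special point $0$ of the enlarged apartment, with stabiliser $K$. Representatives $\dot w$ of $w\in W$ are taken in $N\cap K$. By [BT, §6], each $u\in U_\alpha\setminus\{1\}$ is uniquely
$$u=\bar u_1\,m(u)\,\bar u_2,\qquad \bar u_i\in U_{-\alpha},\quad m(u)\in N .$$
The element $m(u)$ acts as the reflection in a wall $H_{\alpha,r}=\{\alpha+r=0\}$, and we put $\nu(u)=r$. The map $m$ is $N$-equivariant, and $m(u^{-1})=m(\bar u_i)=m(u)^{-1}$. Put
$$U_{\alpha,r}=\{\nu\ge r\},\qquad q_\alpha=[U_{\alpha,0}:U_{\alpha,0+}],\qquad U_0=U\cap K .$$
Give $U_{\alpha,0}$ and $U_0$ volume $1$. The measures
$$d^\times u=du/\|u\|,\qquad \|u\|=\operatorname{vol}(U_{\alpha,2\nu(u)})^{1/2},$$
are preserved by $N$-conjugation.

Call $t\in M$ *dominant* if $tU_0t^{-1}\subset U_0$. Let $\psi$ be a character of $U$ that is nontrivial on exactly the simple root groups. We assume that $\psi$ is trivial on $tU_0t^{-1}$ if and only if $t$ is dominant. This can always be arranged: for $\alpha\in\Delta$, take the smallest value $r$ of $\nu$ with $\psi(U_{\alpha,r})=1$, and choose $0$ on all these walls $H_{\alpha,r}$.

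For a smooth representation $V$ of $M$, let $I(V)$ be the space of smooth functions $f:G\to V$ with $f(t\bar ug)=\delta^{-1/2}(t)\,tf(g)$. Write $\pi$ for right translation, and put
$$\Omega(f)=\int_Uf(u)\psi(u)^{-1}du,\qquad \mathcal W_f(g)=\Omega(\pi(g)f).$$
The integral stabilises on large compact open subgroups, and $\Omega$ induces an isomorphism $I(V)_{U,\psi}\cong V$. Indeed, as in [CS], only the open orbit in $\bar P\backslash G/U$ contributes, because every other orbit has a point fixed by a simple root group.

### 2.2 The universal principal series

Fix an irreducible smooth representation $\tau$ of $M^1$, with an invariant inner product. Put
$$\Sigma=\operatorname{ind}_{M^1}^M\tau\ \subset\ E=\operatorname{ind}_{M^1}^N\tau=\bigoplus_{n\in N/M^1}n\tau=\bigoplus_{w\in W}w\Sigma .$$
The summands $n\tau$ are orthogonal, and $N$ acts unitarily. An embedding of $\tau$ in a representation $\sigma$ of $M$ gives *specialisation* maps $\Sigma\to\sigma$ and $I(\Sigma)\to I(\sigma)$, compatible with $\Omega$. Every irreducible $\sigma$ arises for some $\tau$.

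Let $\Lambda$ consist of the $2|\mu|$-th powers of lifts of the elements $\xi(\varpi)$, where $\xi$ is a cocharacter of the split torus and $\varpi$ is a fixed uniformiser. It is an $N$-stable lattice, central in $M$. The module $E$ is free of finite rank over $Z=\mathbb C[\Lambda]$.

Put $\mathbb K=\operatorname{Frac}(Z^W)$, and let a prime on a module denote $\otimes_{Z^W}\mathbb K$. Thus $E'$ is a finite-dimensional representation of $N$ over $\mathbb K$, on which nonzero elements of $Z$ are invertible. The intertwining operators on $I(E')$ are
$$T_wf(g)=\dot w\int_{U\cap w^{-1}\bar Uw}f(u\dot w^{-1}g)\,du .$$
The integral converges for an open set of characters of $\Lambda$ and is continued rationally. We have $T_{ww'}=T_wT_{w'}$ when lengths add. See [Wa, IV.1] and [Li].

### 2.3 The constants

For a compact open set $C\subset U_\alpha\setminus\{1\}$, put $\kappa(C)=\int_Cm(u)\,d^\times u$, acting on $E$. For $H=H_{\alpha,r}$ and a unit vector $v\in\tau$, put
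$$\kappa_H=\kappa_{\alpha,r}=\kappa(\{\nu=r\}),\qquad k_H=\|\kappa_Hv\| .$$
Call $H$ *relevant* if $k_H>0$. In that case define $S_H\in\operatorname{End}_N(E)$ by $S_H(nv)=k_H^{-1}n\kappa_Hv$.

**Lemma 1.** *These definitions depend only on $H$. The reflections $s_H$ in the relevant walls generate a group $W^{\rm aff}_\tau$ that preserves the function $H\mapsto k_H$. The map $s_H\mapsto S_H$ extends to a homomorphism $S:W_\tau^{\rm aff}\to\operatorname{Aut}_N(E)$, and $S_w(n\tau)=nw^{-1}\tau$.*

Let $\Phi_\tau$ be the set of roots having a relevant wall, and $W_\tau\subset W$ its reflection group. Choose a point lying on a relevant wall for each simple root of $\Phi_\tau$. It then lies on a relevant wall $H_\beta$ for every $\beta\in\Phi_\tau$. This lifts $W_\tau$ to $W_\tau^{\rm aff}$ and defines $S_w$ for $w\in W_\tau$.

List the relevant walls $H_{\beta,r}$ as $H^i$ ($i\in\mathbb Z$), with $r$ increasing and $H^0=H_\beta$. Put
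$$S_\beta=S_{H^0},\qquad\theta_\beta=S_{H^0}S_{H^1},\qquad k_\beta=k_{H^0},\qquad a_\beta=\frac{k_{H^0}+k_{H^1}\theta_\beta}{1-\theta_\beta^2}.$$
The $\theta_\beta$ generate a lattice of translations, with group algebra $\mathcal A$. By Lemma 1, $E$ is free over $\mathcal A$. Hence $\operatorname{Frac}\mathcal A$ acts on $E'$, commuting with $N$. We have $\theta_{-\beta}=\theta_\beta^{-1}$ and $S_w\theta_\beta S_w^{-1}=\theta_{w\beta}$.

For $\beta\notin\Phi_\tau$, put $k_\beta=a_\beta=0$ and $H_\beta=H_{\beta,0}$. For any $\beta$, write $H_\beta=H_{\beta,r}$ and set
$$b_\beta=\sum_C\|\kappa(C)v\|^2,$$
where $C$ runs over the nontrivial cosets in $U_\beta/U_{\beta,r}$. We will see that $0<b_\beta<\infty$. Define $d_\beta>0$ by $d_\beta(d_\beta+k_\beta)=b_\beta$, and put
$$\lambda_\beta=d_\beta+k_\beta,\qquad c_\beta=d_\beta+a_\beta,\qquad c^-=\prod_{\beta>0}c_{-\beta},\qquad c_w=\prod_{\beta>0,\ w^{-1}\beta<0}c_\beta .$$

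Let $z\in\Lambda$ be the element attached to $\alpha^\vee$, so that $zU_{\alpha,r}z^{-1}=U_{\alpha,r+h}$ with $h>0$. Then $\kappa_{\alpha,r+h}=z^2\kappa_{\alpha,r}$. Integrals near $1\in U_\alpha$ are therefore defined as geometric series:
$$\int_{U_{\alpha,r}}m(u)^{-1}d^\times u=\sum_{r'\ge r}\kappa_{\alpha,r'}:=(1-z^2)^{-1}\sum_{r\le r'<r+h}\kappa_{\alpha,r'}. \tag{1}$$
For $\alpha\in\Delta$ and large $l$, put
$$\Gamma_\alpha=\int_{U_{\alpha,-l}}\psi(u)\,m(u)^{-1}\,d^\times u. \tag{2}$$
This is the series (1) for $r=0$ plus a finite Gauss sum. Let $\Gamma_w$ be the product of the $\Gamma_\alpha$ along a reduced word for $w$ in $W$. Finally put
$$w\star e=c_w^{-1}S_w\Gamma_w\,e\qquad(w\in W_\tau,\ e\in\Sigma').$$

### 2.4 The theorems

Fix a strictly dominant $z_0\in\Lambda$, and put $\mathbf U=\int_{U_0}\pi(uz_0)\,du$.

**Theorem A.** *Let $\tau$ be arbitrary and $0\ne v\in\tau$. There is a unique $\phi_v\in I(\Sigma')^{U_0}$ such that*

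1. *$\prod_{w\in W_\tau}\big(\mathbf U-\delta^{1/2}(z_0)\,w(z_0)\big)\phi_v=0$;*
2. *$S_wT_w\phi_v=c_w\phi_v$ for all $w\in W_\tau$ (the Gindikin–Karpelevich formula);*
3. *$\int_U\phi_v(u)\,du=c^-v$, in the sense of rational continuation.*

*This vector lies in $I(\Sigma)$, and all its specialisations are nonzero. The operation $\star$ is an action of $W_\tau$. For $t\in M$, we have $\mathcal W_{\phi_v}(t)=0$ unless $t$ is dominant, and then*
$$\mathcal W_{\phi_v}(t)=\delta^{1/2}(t)\sum_{w\in W_\tau}w\star(c^-\,tv). \tag{3}$$

Call $\tau$ *spherical* if $H_{\alpha,0}$ is relevant for every $\alpha\in\Delta$. Then $W_\tau=W$, and we take $H_\beta=H_{\beta,0}$. The formula $\hat\tau(\dot w)v=S_w\dot wv$ extends $\tau$ to a unitary representation of $N\cap K$.

Call $f\in I(\Sigma)$ *flat* if $f(K)\subset\tau$. The flat vectors form the representation $\operatorname{Ind}_{\bar P\cap K}^K\tau$. For $\alpha\in\Delta$ and $s=s_\alpha$, define
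$$A_\alpha f(g)=\hat\tau(\dot s)\int_{U_{\alpha,0}}f(u\dot s^{-1}g)\,du\quad(g\in K),$$
$$\rho=\{f\text{ flat}:\ A_\alpha f=\lambda_\alpha f\text{ for all }\alpha\in\Delta\}.$$

**Theorem B.** *Let $\tau$ be spherical, and put $\lambda=\prod_{\beta>0}\lambda_\beta$.*

1. *The representation $\rho$ of $K$ is irreducible, and $\rho^{U_0}=\{\phi_v:v\in\tau\}$. We have $\operatorname{Hom}_K(\rho,I(\sigma))\cong\operatorname{Hom}_{M^1}(\tau,\sigma)$. Every $\phi\in\rho$ satisfies $S_wT_w\phi=c_w\phi$.*
2. *For $\phi\in\rho$ and dominant $t$,*
$$\mathcal W_\phi(t)=\frac{\delta^{1/2}(t)}{\lambda}\sum_{w\in W}w\star\Big(c^-\,t\int_{U_0}\phi(u)\,\psi(tut^{-1})^{-1}du\Big). \tag{4}$$
*If $\lambda_\alpha=q_\alpha d_\alpha$ for all $\alpha\in\Delta$, then (4) holds for all $t\in M$. It then determines these functions on $G=UMK$.*
3. *Any $\tau$ that extends to a representation of $K$ trivial on all $U_{\alpha,0}$ is spherical. In this case $\lambda_\alpha=q_\alpha d_\alpha=1$, and $\phi_v(g)=gv$ for $g\in K$.*

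Part 3 applies to any tame cover that splits over $K$, since splittings over pro-$p$ groups are then unique. In that case (3) is [Mc, Theorem 8.1], written with $\bar P$ in place of $P$.

Say that $\alpha$ has *type $SL_2$* if its simply connected rank-one group is $\operatorname{Res}_{F_\alpha/F}SL_2$. All roots of a split group have this type. In Theorem C and its proof, $\mathcal O,\varpi,q,|\cdot|$ refer to $F_\alpha$. We identify $U_\alpha$ with $F_\alpha$, and rescale $\nu$ to be the valuation. Put $h(x)=m(x)m(1)^{-1}$.

We may assume that $\mu$ acts faithfully on $\tau$. By Moore's theorem [Mo], $h(x)h(y)=(x,y)h(xy)$, where $(\,,)$ is the $n$-th Hilbert symbol of $F_\alpha$, embedded in $\mu$, for some $n=n_\alpha$.

**Theorem C.** *Let $\alpha$ have type $SL_2$.*

1. *We have $\alpha\in\Phi_\tau$ if and only if $\tau(h(u^n))=1$ for all $u\in\mathcal O^\times$. In that case $\theta=\theta_\alpha$ acts on $\Sigma$ as the central element $h(\varpi^n)$, and*
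$$c_\alpha=|n|^{1/2}\,\frac{1-q^{-1}\theta}{1-\theta},\qquad\lambda_\alpha=qd_\alpha=|n|^{1/2}.$$
*Otherwise $c_\alpha=|n|^{1/2}q^{-e/2}$, where $e\geq1$ is least such that $\tau(h(u^n))=1$ on $1+\varpi^e\mathcal O$.*
2. *Suppose $\tau$ is spherical, $\alpha$ is simple, and $\psi|_{U_\alpha}$ has conductor $\mathcal O$. Choose $l\ge1$ with $1+\varpi^l\mathcal O\subset\mathcal O^{\times n}$. If $t\in M$ and $tU_{\alpha,0}t^{-1}=\varpi^j\mathcal O$, then*
$$s_\alpha\star tv=\frac{(1-q^{-1})\,\theta^{\lceil -j/n\rceil}}{1-q^{-1}\theta}\,tv+\frac{|n|^{-1/2}(1-\theta)}{1-q^{-1}\theta}\int_{\varpi^{-l}\mathcal O\setminus\mathcal O}\psi(x)\,m(-x)\,tS_\alpha v\,\frac{dx}{|x|}. \tag{5}$$
3. *If $\mathbf G$ is split with simply connected derived group, then spherical $\tau$ exist with any prescribed character of $\mu$.*

## 3. Proof of Lemma 1

Let $\alpha$ be simple, with Levi subgroup $L_\alpha$, and let $s=s_\alpha$. For $u=\bar u_1m(u)\bar u_2$, put $y=\dot s\bar u_2\dot s^{-1}$. The map $u\mapsto y$ is a bijection of $U_\alpha\setminus\{1\}$, and
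$$u\dot s^{-1}=\bar u_1\,(m(u)\dot s^{-1})\,y,\qquad m(y)^{-1}=\dot s\,m(u)\,\dot s^{-1},\qquad\nu(y)=-\nu(u).$$
The element $m(u)\dot s^{-1}$ conjugates $U_{\alpha,0}$ to $U_{\alpha,2\nu(u)}$. It is a product of two compact elements of $L_\alpha$, so $\delta(m(u)\dot s^{-1})=\|u\|^2=\|y\|^{-2}$.

Integration over $U_\alpha$ is $L_\alpha$-invariant on functions transforming by $\delta^{-1}$ under $\bar P\cap L_\alpha$. This gives $dy=\|u\|^{-2}du$, that is, $d^\times y=d^\times u$. Two things follow. First, substitution in the definition of $T_s$ gives
$$T_sf(g)=\int_{U_\alpha}m(y)^{-1}f(yg)\,d^\times y, \tag{6}$$
with convention (1) near $y=1$. Second, $\kappa_{\alpha,r}=\kappa_{-\alpha,-r}$, and by conjugation this holds for all roots.

So $\kappa_H$ depends only on $H$, and $n\kappa_Hn^{-1}=\kappa_{nH}$. In particular $\kappa_H$ commutes with $M^1$. It is self-adjoint, and $\kappa_H^2$ preserves $\tau$. By Schur's lemma, $\kappa_H^2=k_H^2$ on $\tau$. Thus $k_H$ is independent of $v$ and invariant under translating $H$ by $\Lambda$. For relevant $H$, the operator $S_H$ is a unitary involution with $S_H\tau=s_H\tau$.

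For any wall $H'$, define $B_{H'}\in\operatorname{End}_N(E)$ by $B_{H'}(nv)=n\kappa_{H'}v$. Write $S_Hv=nv_1$, with $n$ lifting $s_H$ and $v_1\in\tau$. Then
$$B_{H'}S_Hv=n\kappa_{H'}v_1=\kappa_{s_HH'}S_Hv=S_HB_{s_HH'}v .$$
Hence $k_{s_HH'}=k_{H'}$, and $S_HS_{H'}S_H=S_{s_HH'}$ when $H'$ is relevant.

The relevant walls therefore form a locally finite reflection arrangement. So $W^{\rm aff}_\tau$ is a Coxeter group on the walls of a chamber [Bo, V.3]. Each braid relation says that a certain word conjugates one generator to another. It therefore holds for the $S_H$. The last assertion follows from $S_H\tau=s_H\tau$ and $N$-linearity. ∎

It follows that $S_{H^i}=S_\beta\theta_\beta^i$, and that $k_{H^i}$ depends only on the parity of $i$. If $H^i=H_{\beta,r}$, then
$$\sum_{r'\ge r}\kappa_{\beta,r'}v=S_\beta\,\theta_\beta^i\,\frac{k_{H^i}+k_{H^{i+1}}\theta_\beta}{1-\theta_\beta^2}\,v\qquad(v\in\tau). \tag{7}$$
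To check this against (1), replace $z$ by its square, so that it moves $H^0$ to some $H^{2j}$. Then $z^2v=\theta_\beta^{2j}v$, and multiplication by $1-z^2$ turns both sides into the same finite sum.

## 4. Intertwining operators

By (6), $\operatorname{End}_N(E')$ commutes with every $T_w$.

**Proposition 2.** *Let $\alpha\in\Delta$, $s=s_\alpha$, $x\in W$ and $\beta=x^{-1}\alpha$. Then $0<b_\beta<\infty$, and*
$$(T_s-S_\beta a_\beta)\,I(x\Sigma)\subset I(E), \tag{8}$$
$$T_s^2=b_\beta+a_\beta a_{-\beta}\quad\text{on }I(x\Sigma'). \tag{9}$$
*Here $S_\beta a_\beta$ means $0$ if $\beta\notin\Phi_\tau$.*

*Proof.* Let $f\in I(x\Sigma)$ be constant on $U_{\alpha,r}g$. The part of (6) outside $U_{\alpha,r}$ is an integral over a compact set in the variable $u$, so it lies in $E$. By (7), the remaining part differs from $S_\beta a_\beta f(g)$ by a finite sum. This proves (8).

Write $H_\beta=H_{\beta,r}$. The sum defining $b_\beta$ is at most
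$$\operatorname{vol}(U_{\beta,r})\int_{\nu(u)<r}\|u\|^{-2}du<\infty .$$
Fix $u\neq1$ in $U_\beta$. The map $y\mapsto m(y)v$ is locally constant, so $\kappa(uU_{\beta,r'})v\ne0$ for large $r'$. Conjugation by $\Lambda$ gives $b_\beta>0$. The operator $\sum_C\kappa(C)^*\kappa(C)$ preserves $\tau$ and commutes with $M^1$, so it acts on $\tau$ as the scalar $b_\beta$.

Next we show that $T_s^2f(1)$ depends only on $f(1)$. The map $f\mapsto T_s^2f(1)$ is $Z$-linear and factors through $I(E')_{\bar U}$. It kills the image of $\delta^{1/2}(z_0)\pi(z_0)-z_0$. On the piece of the Bruhat filtration indexed by $w$, this operator is $w(z_0)-z_0$, which is invertible for $w\neq1$. These pieces make up the kernel of evaluation at $1$. Hence $T_s^2$ is induced by an $M$-endomorphism of $E'$.

To find it, take $e\in\dot x\tau$, and choose $f$ whose restriction to $U_\alpha$ is $e\cdot1_{U_{\alpha,r}}$. By (6) and (7), for $y\in U_\alpha$,
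$$T_sf(y)=\begin{cases}S_\beta a_\beta e,&y\in U_{\alpha,r},\\ \kappa(yU_{\alpha,r})\,e,&y\notin U_{\alpha,r}.\end{cases} \tag{10}$$
Applying (6) again gives
$$T_s^2f(1)=(S_\beta a_\beta)^2e+\sum_C\kappa(C)^*\kappa(C)e=(a_{-\beta}a_\beta+b_\beta)e,$$
where $C$ now runs over the nontrivial cosets of $U_{\alpha,r}$. ∎

The operator $T_s^2$ commutes with the invertible operators $T_s$ and $S_w$. So (9) gives $b_{-\beta}=b_\beta=b_{w\beta}$ for $w\in W_\tau$. Since $a_\beta+a_{-\beta}=k_\beta$, we obtain
$$c_\beta c_{-\beta}=b_\beta+a_\beta a_{-\beta},\qquad c_\beta+c_{-\beta}=2d_\beta+k_\beta. \tag{11}$$

Define $\bar T_s=c_{-\beta}^{-1}T_s$ on $I(x\Sigma')$, where $\beta=x^{-1}\alpha$. These operators are involutions, by (9) and (11). Their product along a reduced word for $w$ is
$$\bar T_w=T_w\prod_{\gamma>0,\ w\gamma<0}c_{-x^{-1}\gamma}^{-1}\quad\text{on }I(x\Sigma').$$
So they define an action of $W$, which commutes with $\mathcal A$ and with the $S_w$. Therefore
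$$R_w=S_w\bar T_w=c_w^{-1}S_wT_w$$
is an action of $W_\tau$ on $I(\Sigma')$ by $G$-maps, with $R_w\theta_\beta=\theta_{w\beta}R_w$.

**Proposition 3.** *The operator $\mathbf e=\sum_{w\in W_\tau}R_w\,c^-$ preserves $I(\Sigma)$.*

*Proof.* We may assume $\Phi_\tau\neq\emptyset$. Let $\mathfrak p$ be a height-one prime of $\mathcal A$. Call $f$ *regular at* $\mathfrak p$ if $af\in I(E)$ for some $a\in\mathcal A\setminus\mathfrak p$. Since $E$ is free over the factorial ring $\mathcal A$, it suffices to show that $\mathbf ef$ is regular at every $\mathfrak p$ when $f\in I(\Sigma)$.

Call $\mathfrak p$ a *$\beta$-pole* if $a_\beta\notin\mathcal A_{\mathfrak p}$. The set of all poles is $W_\tau$-stable. We have
$$\mathbf e=\sum_{w\in W_\tau}S_wT_w\prod_{\gamma>0,\ w\gamma>0}c_{-\gamma}. \tag{12}$$
By (8), $\mathbf ef$ is regular away from the poles.

A $\beta$-pole contains $\theta_\beta\pm1$. For $\gamma\in\Phi_\tau\setminus\{\pm\beta\}$, the translations $\theta_\beta$ and $\theta_\gamma$ are independent. So at a $\beta$-pole every $c_\gamma$ with $\gamma\neq\pm\beta$ is a unit, and $c_{\pm\beta}^{-1}$ is regular. Now use (8) and the identity $S_\gamma a_\gamma=(c_{-\gamma}-d_\gamma)S_\gamma$. They show that each $\bar T_s$, and hence each $\bar T_w$, preserves the property of being regular at all $\beta$-poles. Here, for $\gamma\ne\pm\beta$, we use that $T_s$ is $\mathcal A$-linear and has no denominator at those primes. Consequently each $R_wf$ is regular at all poles.

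Fix $\beta\in\Phi_\tau$, and pair the terms of $\mathbf ef$ indexed by $w$ and $s_\beta w$, where $w^{-1}\beta>0$. Then $R_wc^-f=c_{-\beta}f_1$, with $f_1$ regular at all $\beta$-poles. By (11), the pair contributes
$$(1+R_{s_\beta})c_{-\beta}f_1=(2d_\beta+k_\beta)f_1+c_\beta(R_{s_\beta}-1)f_1 .$$
Choose $x\in W$ with $x\beta=\alpha$ simple. Then
$$c_\beta(R_{s_\beta}-1)=\bar T_x^{-1}(S_\beta T_{s_\alpha}-c_\beta)\bar T_x .$$
The middle factor preserves $I(x\Sigma)$, by (8), and commutes with the $s_\beta$-invariant elements of $\mathcal A$. The set of $\beta$-poles is finite and $s_\beta$-stable, so a denominator avoiding it can be chosen $s_\beta$-invariant. Thus all three factors preserve regularity at the $\beta$-poles. ∎

## 5. Proof of Theorem A

For $e\in E'$, let $f_e\in I(E')$ be supported on $\bar PU_0$ and equal to $e$ on $U_0$. Direct integration gives $\mathbf Uf_e=\delta^{1/2}(z_0)z_0f_e$, and
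$$\mathcal W_{f_e}(t)=\begin{cases}\delta^{1/2}(t)\,te,&t\text{ dominant},\\0,&\text{otherwise}.\end{cases} \tag{13}$$
Define $\phi_v=\mathbf ef_v$. It lies in $I(\Sigma)$ by Proposition 3.

**The formula.** Let $U^\sharp\supset U_0$ be a large compact open subgroup of $U$ with $U^\sharp\cap U_\alpha=U_{\alpha,-l}$. If $u\in U^\sharp$, $y\in U_\alpha$ and $f_e(yu)\ne0$, then $y\in U_{\alpha,-l}$. So (6) gives
$$\Omega(T_sf_e)=\int_{U_{\alpha,-l}}m(y)^{-1}\int_{U^\sharp}f_e(yu)\psi(u)^{-1}du\,d^\times y=\Gamma_\alpha e .$$
In particular (2) is independent of large $l$. Since $\Omega T_s$ factors through $I(E')_{U,\psi}\cong E'$, we get $\Omega T_w=\Gamma_w\Omega$. Hence
$$\Omega(R_wf)=w\star\Omega(f). \tag{14}$$
As $\Omega$ is surjective, $\Gamma_w$ is independent of the reduced word and $\star$ is an action. Now (13) and (14) give (3) and the vanishing for non-dominant $t$.

**The characterisation.** For $e\in w^{-1}\Sigma'$, the vector $\bar T_wf_e$ is an eigenvector of $\mathbf U$, with eigenvalue $\delta^{1/2}(z_0)w(z_0)\in\operatorname{Frac}Z$. These eigenvalues are distinct. So the sums
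$$\sum_{w\in W}\bar T_wf_{e_w},\qquad e_w\in w^{-1}\Sigma', \tag{15}$$
have unique coefficients and form a space of dimension $|W|\dim_{\mathbb K}\Sigma'$.

Say that $f\in I(\Sigma')^{U_0}$ has *finite slope* if it is killed by a polynomial in $\mathbf U$ over $\mathbb K$ with nonzero constant term. A $U_0$-fixed vector with zero image in the Jacquet module $I(\Sigma')_U$ is killed by a power of $\mathbf U$. So the finite slope vectors inject into that module, which has dimension $|W|\dim_{\mathbb K}\Sigma'$ by the Bruhat filtration. The finite slope vectors are therefore exactly the sums (15).

Condition 1 implies finite slope, because the corresponding product over all of $W$ has coefficients in $\mathbb K$. So condition 1 says exactly that the vector is $\sum_{w\in W_\tau}R_wf_{e_w}$ for some $e_w\in\Sigma'$. Condition 2 then says that all the $e_w$ are equal.

The map in condition 3 is $\Omega_0(f)=\dot w_0^{-1}T_{w_0}f(\dot w_0)$, where $w_0$ is the longest element. It satisfies $\Omega_0(f_e)=e$ and $\Omega_0\mathbf U=\delta^{1/2}(z_0)z_0\Omega_0$. So it kills the terms with $w\neq1$, and condition 3 says $e_1=c^-v$. Thus $\phi_v$ is the unique solution.

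**Nonvanishing.** Let $w_1\in W_\tau$ have maximal length in $W$. It makes every positive root of $\Phi_\tau$ negative. The integrand of $T_wf_e(\dot w_1)$ vanishes unless $w^{-1}\bar Uw_1$ meets $\bar PU$, which forces $w_1\le w$ in the Bruhat order. So only $w=w_1$ contributes in (12), and
$$\phi_v(\dot w_1)=\Big(\prod_{\gamma>0,\ w_1\gamma>0}d_\gamma\Big)S_{w_1}\dot w_1v. \tag{16}$$
This is a nonzero vector in a single summand $t\tau$ of $\Sigma$. Every specialisation is injective on that summand. ∎

## 6. Proof of Theorem B

For $\alpha\in\Delta$ and $s=s_\alpha$, put
$$D_\alpha=S_\alpha T_s+a_{-\alpha}=c_\alpha(R_s-1)+\lambda_\alpha=(1+R_s)c_{-\alpha}-d_\alpha .$$
These expressions, and the $s$-invariance of $c^-c_\alpha$, give
$$(D_\alpha-\lambda_\alpha)(D_\alpha+d_\alpha)=0,\qquad\mathbf eD_\alpha=\lambda_\alpha\mathbf e. \tag{17}$$
Let $f$ be flat and $g\in K$. Splitting (6) into $\nu(y)\le0$ and $\nu(y)>0$ gives
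$$D_\alpha f(g)=A_\alpha f(g)+S_\alpha\int_{U_{\alpha,0+}}m(y)^{-1}\big(f(yg)-f(g)\big)\,d^\times y. \tag{18}$$
The first term lies in $\tau$, and the second lies in the other summands of $\Sigma$. So $D_\alpha f$ is flat exactly when the second term vanishes for all $g$, and then $D_\alpha f=A_\alpha f$.

**Step 1: $\phi_v$ is flat.** We claim that
$$D_\alpha f_v=\int_{U_{\alpha,0}}\pi(u\dot s)f_{v_1}\,du,\qquad v_1=\hat\tau(\dot s)^{-1}v. \tag{19}$$
Let $U_0^\alpha$ be the product of the $U_{\gamma,0}$ over positive $\gamma\ne\alpha$. Both sides are right $U_0^\alpha$-invariant and supported on $\bar PL_\alpha U_0^\alpha$. By density it suffices to compare them at $y\in U_\alpha$.

By the decomposition in §3, $f_{v_1}(u\dot s)$ equals $\|u\|^{-1}m(u)S_\alpha v$ if $\nu(u)\le0$, and is $0$ otherwise. So the right side of (19) at $y$ is $k_\alpha v$ if $y\in U_{\alpha,0}$, and $S_\alpha\kappa(yU_{\alpha,0})v$ otherwise. By (10), the left side has the same values.

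Let $Y$ be the span of the $K$-translates of the $f_v$, for $v\in\tau$. It consists of flat vectors. By (19) it is stable under every $D_\alpha$, so $D_\alpha=A_\alpha$ on $Y$.

By Fubini's theorem, the product of the $A_\alpha$ along a reduced word for $w$ is
$$A_wf(g)=\hat\tau(\dot w)\int_{U_0\cap w^{-1}\bar Uw}f(u\dot w^{-1}g)\,du .$$
Let $d_w$ be the corresponding product of the $d_\alpha$, and put $\phi^\circ=\sum_wd_w^{-1}A_wf_v\in Y$. For each $\alpha$, this vector lies in $(D_\alpha+d_\alpha)Y$. By (17), $D_\alpha\phi^\circ=\lambda_\alpha\phi^\circ$, so $R_s\phi^\circ=\phi^\circ$.

Expanding $D_\alpha=c_\alpha R_s+a_{-\alpha}$ gives $\phi^\circ=\sum_wR_wf_{e_w}$, with $e_{w_0}=d_{w_0}^{-1}c^-v$. By invariance and the uniqueness in (15), all the $e_w$ are equal. Thus $\phi_v=d_{w_0}\phi^\circ$, and $\phi_v\in\rho$.

**Step 2: part 1.** Let $J\subset K$ be the pointwise stabiliser of the alcove at $0$ for which $J\cap U=U_0$. Then $K$ is the disjoint union of the sets $K_w=(\bar P\cap K)\dot wJ$, and $K_1=(\bar P\cap K)U_0$. If $sw>w$, then $w^{-1}\alpha>0$, so
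$$U_{\alpha,0}\,\dot s^{-1}(\dot s\dot wJ)\subset\dot wJ. \tag{20}$$
Hence a vector $f\in\rho$ that vanishes on $K_w$ also vanishes on $K_{sw}$, because $f=\lambda_\alpha^{-1}A_\alpha f$. By induction on length, evaluation at $1$ embeds $\rho^{U_0}$ in $\tau$. So $\rho^{U_0}=\{\phi_v\}\cong\tau$.

Every nonzero subrepresentation of $\operatorname{Ind}_{\bar P\cap K}^K\tau$ has nonzero $(\bar U\cap K)$-invariants, hence nonzero $U_0$-invariants. Since $\rho$ is semisimple and $\rho^{U_0}$ is irreducible under $M^1$, the representation $\rho$ is irreducible.

We have $\rho^{\bar U\cap K}\cong\tau$, because $\tau$ extends to $N\cap K$. Frobenius reciprocity now gives the statement on $\operatorname{Hom}_K$. The Gindikin–Karpelevich formula holds on $\rho$ because the $\phi_v$ generate it.

**Step 3: dominant $t$.** By (16), $\phi_v(\dot w_0)=\hat\tau(\dot w_0)v$. Evaluating $A_{w_0}\phi_v=\lambda\phi_v$ at $\dot w_0$ gives $\phi_v(1)=\lambda v$.

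For dominant $t$, the value $\mathcal W_\phi(t)$ is unchanged when $\phi$ is averaged over $U_0$. That average is $\phi_v$, with $v=\lambda^{-1}\int_{U_0}\phi(u)\,du$. So (4) follows from (3).

**Step 4: all $t$.** Assume $\lambda_\alpha=q_\alpha d_\alpha$ for all $\alpha\in\Delta$. For $\phi\in\rho$, let $\phi^w$ be the flat vector equal to $\phi$ on $K_w$ and to $0$ elsewhere on $K$. We claim that
$$D_\alpha\phi^{sw}=d_\alpha\phi^w\qquad\text{if }sw>w. \tag{21}$$

Each $K_w$ is stable under left multiplication by $U_{\alpha,0+}$, which lies in a normal subgroup of $K$ contained in $J$. The second term of (18) vanishes for $\phi$, so it vanishes for $\phi^{sw}$. Thus $D_\alpha\phi^{sw}=A_\alpha\phi^{sw}$. Then (17) and (18) give
$$A_\alpha^2\phi^{sw}=(k_\alpha A_\alpha+d_\alpha\lambda_\alpha)\phi^{sw}.$$
The vector $A_\alpha\phi^{sw}$ is supported on $K_w\cup K_{sw}$, by the Bruhat decomposition. It vanishes on $K_{sw}$, by (20).

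In $L^2(K,\tau)$, flat vectors satisfy
$$\langle A_\alpha f,f_1\rangle=\int_K\langle\hat\tau(\dot s)f(\dot s^{-1}g),f_1(g)\rangle\,dg .$$
Replacing $\dot s$ by $\dot s^{-1}$ shows that $A_\alpha$ is self-adjoint. Therefore
$$\|A_\alpha\phi^{sw}\|^2=d_\alpha\lambda_\alpha\|\phi^{sw}\|^2,\qquad\langle A_\alpha\phi^{sw},\phi^w\rangle=\langle A_\alpha\phi^{sw},\phi\rangle=\lambda_\alpha\|\phi^{sw}\|^2,$$
and so
$$\|A_\alpha\phi^{sw}-d_\alpha\phi^w\|^2=d_\alpha^2\big(\|\phi^w\|^2-q_\alpha\|\phi^{sw}\|^2\big).$$
Replace $\phi$ by $\pi(g)\phi$ and average over $g\in K$. The right side averages to $0$, since $\operatorname{vol}K_w=q_\alpha\operatorname{vol}K_{sw}$. The left side is nonnegative and locally constant in $g$, so it vanishes. This proves (21).

By (17) and (21), $\mathbf e\phi^{sw}=q_\alpha^{-1}\mathbf e\phi^w$. So $\mathbf e\phi$ is a fixed positive multiple of $\mathbf e\phi^1$. Since $\phi$ is fixed by all $R_w$, we also have $\mathbf e\phi=\big(\sum_ww(c^-)\big)\phi$. Hence $\mathbf e\phi^1=a\phi$, with $a\in\operatorname{Frac}\mathcal A$ independent of $\phi$.

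For $\phi=\phi_v$ we have $\phi^1=\lambda f_v$, so $a=\lambda$. Thus $\phi=\lambda^{-1}\mathbf e\phi^1$ for all $\phi\in\rho$. As $\phi^1$ is supported on $\bar PU_0$,
$$\mathcal W_{\phi^1}(t)=\delta^{1/2}(t)\,t\int_{U_0}\phi(u)\psi(tut^{-1})^{-1}du$$
for every $t\in M$. Now (14) gives (4).

**Step 5: part 3.** If $\nu(u)=0$, then $m(u)$ acts trivially in the given extension of $\tau$. So the vector $m(u)v\in E$ is independent of such $u$. Hence $k_{H_{\alpha,0}}=1-q_\alpha^{-1}>0$ and $S_\alpha v=m(u)v$. It follows that $\tau$ is spherical and that $\hat\tau$ agrees with the extension.

By (18), the flat vector $f(g)=gv$ satisfies $D_\alpha f=f$. So (17) forces $\lambda_\alpha=1$, and $d_\alpha=q_\alpha^{-1}$. Thus $f\in\rho^{U_0}$. Since $f(1)=v$, we get $f=\phi_v$. ∎

## 7. Proof of Theorem C

Let $\mathcal D=\{u\in\mathcal O^\times:(u,\mathcal O^\times)=1\}$, called the integral radical in [KT2]. By local class field theory, $\mathcal D/\mathcal O^{\times n}$ is cyclic of order $n$, and $(\cdot,\varpi)$ generates its dual. Hence $\operatorname{vol}\mathcal D=|n|(1-q^{-1})$.

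We have $m(x)^{-1}=m(-x)$ and
$$m(uy)\,m(y)^{-1}=(u,y)^{-1}h(u). \tag{22}$$
If $t\in M$ acts on $U_\alpha$ by the scalar $a$, then (22) gives $t\,h(u)\,t^{-1}=(u,a)^{-1}h(u)$. So $h(F_\alpha^{\times n})$ is central in $M$. Likewise $h(\mathcal D)$ is a central subgroup of $M^1$, and it acts on $\tau$ by a character $\omega$ of $\mathcal D$.

**Part 1.** The scalars $k_H^2$ and $b_\alpha$ are double integrals of $\tau(m(x)m(y)^{-1})$. Substitute $x=uy$ and use (22). The integral of $(u,y)^{-1}$ over $\nu(y)=j$ is $(1-q^{-1})(u,\varpi)^{-j}$ for $u\in\mathcal D$, and $0$ for other units $u$. Therefore
$$k_{H_{\alpha,r}}^2=(1-q^{-1})\int_{\mathcal D}\omega(u)(u,\varpi)^{-r}du .$$
So $H_{\alpha,r}$ is relevant exactly when $\omega=(\cdot,\varpi)^r$, and then $k_H=|n|^{1/2}(1-q^{-1})$. Such $r$ exist exactly when $\omega$ is trivial on $\mathcal O^{\times n}$, and they form one class modulo $n$. By (22), $\kappa_{\alpha,r+n}=h(\varpi^n)\kappa_{\alpha,r}$, so $\theta v=h(\varpi^n)v$.

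Now write $H_\alpha=H_{\alpha,r}$. If $\nu(y)=r-i$ with $i\geq1$, then $uy$ and $y$ lie in the same coset of $U_{\alpha,r}$ exactly when $\nu(1-u)\ge i$. Hence
$$b_\alpha=(1-q^{-1})\int_{\mathcal D}\omega(u)\sum_{i=1}^{\nu(1-u)}(u,\varpi)^{i-r}\,du .$$
For $1\ne u\in\mathcal D$, the Steinberg relation gives $(u,\varpi)^{\nu(1-u)}=(u,1-u)=1$. So the inner sum vanishes unless $u\in\mathcal O^{\times n}$, where it equals $\nu(1-u)$.

Put $u=x^n$ and use $1-x^n=\prod_{\zeta^n=1}(1-\zeta x)$. This gives
$$b_\alpha=|n|(1-q^{-1})\int_{\mathcal O^\times}\omega(x^n)\,\nu(1-x)\,dx=|n|(1-q^{-1})\sum_{i\ge e}q^{-i}=|n|q^{-e}.$$
When $\alpha\in\Phi_\tau$ we have $e=1$. Solving $d_\alpha(d_\alpha+k_\alpha)=b_\alpha$ proves part 1.

**Part 2.** By (7), the part of $S_\alpha\Gamma_\alpha tv$ coming from $\mathcal O$ is
$$S_\alpha\,t\sum_{r\ge-j}\kappa_{\alpha,r}v=\frac{k_\alpha\theta^{\lceil-j/n\rceil}}{1-\theta}\,tv .$$
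Every $M^1$-type in $E$ is $M$-conjugate to $\tau$, so $h(\mathcal O^{\times n})$ acts trivially on $E$. By (22), the operator $m(x)$ then depends only on $x(1+\varpi^l\mathcal O)$. So the shells $\nu(x)<-l$ contribute zero to (2). Dividing by $c_\alpha$ gives (5).

**Part 3.** Divide $\mu$ by the kernel of the prescribed character. The simple coroots extend to a basis of the cocharacter lattice. So the central subgroup $\prod_{\alpha\in\Delta}h_\alpha(\mathcal D_\alpha)$ of $M^1$ meets $\mu$ trivially. Choose $\tau$ trivial on this subgroup, with the prescribed character on $\mu$. Then $\omega=1$ for every simple root, so every $H_{\alpha,0}$ is relevant. ∎

**Example.** Take the double cover of $SL_2(\mathbb Q_2)$ and $\psi(x)=e^{2\pi i\{x\}}$. Let $\tau(h(u))$ be $1$ or $-i$ according as $u\equiv1$ or $3\pmod4$. Put $X=h(2)$, so that $\theta=X^2$ and $k_\alpha=2^{-3/2}$.

The shells $\nu=-1,-2,-3$ contribute $0$, $k_\alpha X^{-2}v$ and $\frac12X^{-3}v$ to $S_\alpha\Gamma_\alpha v$. Write $\chi_j=(X^{j+1}-X^{-j-1})/(X-X^{-1})$. For $j\ge0$, formula (3) becomes
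$$\mathcal W_{\phi_v}(h(2)^j)=2^{-j-1/2}X^{-1}\big(1+2^{-1/2}X^{-1}\big)\big(\chi_{j+1}-2^{-1/2}\chi_j\big)v .$$
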